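\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Totally odd strong immersions]{The Jim\'enez--Quiroz--Thraves Caro Conjecture for Graphs with $\alpha(G)=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jim\'enez, Quiroz and Thraves Caro conjectured that every graph $G$ contains a totally odd strong immersion of $K_{\chi(G)}$. We prove this for all graphs of independence number at most two, using only paths of length one or three. This strengthens the theorem of Dahlke on weak immersions and that of Deng and Wu on strong immersions. The main tool is an exchange lemma for optimal colourings in which as few pairs of classes as possible are completely joined. We deduce improved bounds for every fixed independence number, and show that every claw-free graph contains a totally odd strong immersion of a clique on more than $\frac23\chi(G)$ vertices.
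\end{abstract}

\maketitle

\section{Introduction}

A \emph{(weak) immersion} of $K_t$ in a graph $G$ consists of $t$ distinct vertices, called \emph{corners}, and a path joining each two of them, such that no edge lies on two of the paths. It is \emph{strong} if no corner is an internal vertex of a path, and \emph{totally odd} if all the paths have odd length.

The counterpart of Hadwiger's conjecture for this relation was posed by Lescure and Meyniel for strong immersions, and by Abu-Khzam and Langston for weak ones.

\begin{conjecture}[Lescure, Meyniel \cite{LM}; Abu-Khzam, Langston \cite{AKL}]\label{conj:plain}
Each graph $G$ has a strong (respectively, weak) immersion of $K_{\chi(G)}$.
\end{conjecture}

Churchley~\cite{Churchley} proposed adding a parity requirement, which Jim\'enez, Quiroz and Thraves Caro then combined with the strong version.

\begin{conjecture}[Jim\'enez, Quiroz, Thraves Caro \cite{JQTC}]\label{conj:odd}
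Each graph $G$ has a totally odd strong immersion of $K_{\chi(G)}$.
\end{conjecture}

Conjecture~\ref{conj:plain} holds for $\chi(G)\le 7$; see~\cite{DKMO}. Conjecture~\ref{conj:odd} holds for $\chi(G)\le 4$ by the work of Zang~\cite{Zang} and Thomassen~\cite{Thomassen} on totally odd subdivisions, and for some special classes, such as line graphs of multigraphs of constant multiplicity~\cite{JQTC}.

Graphs of independence number two are a serious test for conjectures of this kind: the recent counterexamples to the odd Hadwiger conjecture~\cite{KSSW} and to Hadwiger's conjecture itself~\cite{OpenAI} both lie in this class. For an $n$-vertex graph $G$ with $\alpha(G)\le2$, Vergara~\cite{Vergara} found an immersion of $K_{\lceil n/3\rceil}$, and Gauthier, Le and Wollan~\cite{GLW} found a totally odd strong immersion of $K_{2\lfloor n/5\rfloor}$. Botler et al.~\cite{Botler} reached $K_{\chi(G)}$ under a restriction on the maximum degree. Dahlke~\cite{Dahlke} then obtained a weak immersion of $K_{\chi(G)}$ for the whole class, and Deng and Wu~\cite{DW} obtained a strong one. Both constructions use paths of even length.

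With the parity requirement, a constant factor was still missing. Echeverr\'ia and McDonald~\cite{EM} guaranteed a totally odd strong clique immersion of order about $\frac23\chi(G)$, and Bustamante~\cite{Bustamante} raised this to $\frac45\chi(G)$. In terms of $n$, his bound is $\lceil(2n+2)/5\rceil$ for graphs with an edge, and he asked whether the coefficient $\frac25$ can be increased \cite[Problem~1]{Bustamante}.

We prove Conjecture~\ref{conj:odd} for this class.

\begin{theorem}\label{thm:main}
Every graph $G$ with $\alpha(G)\le2$ contains a totally odd strong immersion of $K_{\chi(G)}$ in which each path has length one or three.
\end{theorem}

Since $\chi(G)\ge\lceil n/2\rceil$, this answers Bustamante's question with the coefficient $\frac12$. Two disjoint cliques of orders $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ show that neither $\chi(G)$ nor $\lceil n/2\rceil$ can be increased, and $C_5$ shows that paths of length three are needed.

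Our proof follows the inductive plan of Dahlke~\cite{Dahlke}: we split the classes of an optimal colouring into two families, apply induction to one, and attach the other by what he calls bridges. The hard part of \cite{Dahlke} and \cite{DW} is that two bridges may need the same edge. We show that, for a suitably chosen colouring, there are already enough bridges that conflict with no other.

Theorem~\ref{thm:main} also has consequences outside this class. The first comes from inserting it into a recursion of Bustamante~\cite{Bustamante}, whose bounds have $2a-\frac32$ in place of our $2a-2$.

\begin{corollary}\label{cor:alpha}
Let $a\ge3$, and let $G$ be a graph with $n\ge1$ vertices and $\alpha(G)\le a$. Let $t$ be the largest order of a totally odd strong clique immersion in $G$ whose paths have length at most $2a-1$. Then
\[
 n\le(2a-2)t-a+2\qquad\text{and}\qquad \chi(G)\le\frac{(2a-2)t-a+3}{2}.
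\]
\end{corollary}

For large $a$, the logarithmic bound on $\chi(G)/t$ in \cite{Bustamante} remains better than the second inequality. The next consequence is an analogue of the theorem of Chudnovsky and Fradkin~\cite{CF} that claw-free graphs have a clique minor of order $\lceil2\chi(G)/3\rceil$.

\begin{corollary}\label{cor:claw}
Every non-empty claw-free graph $G$ contains a totally odd strong immersion of $K_t$ for some $t\ge(2\chi(G)+1)/3$.
\end{corollary}

These corollaries fall short of Conjecture~\ref{conj:odd}, which we settle neither for $\alpha(G)=3$ nor for claw-free graphs.

\medskip
\noindent\textbf{Notation.} Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present; here a vertex is identified with the set containing only it. A colouring is regarded as a partition of $V(G)$ into non-empty independent sets, and is \emph{optimal} if it has $\chi(G)$ classes. A graph is \emph{vertex-critical} if deleting any vertex lowers its chromatic number. The empty graph counts as an immersion of $K_0$.

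\section{An exchange lemma for optimal colourings}\label{sec:exchange}

Throughout this section, $G$ is a graph with
\begin{equation}\label{eq:setting}
 \alpha(G)\le2,\qquad \chi(G)=k,\qquad |V(G)|=2k-1.
\end{equation}
Every optimal colouring of $G$ therefore has one class of size one and $k-1$ classes of size two.

\begin{definition}
For a colouring $\mathfrak A$, let $\gamma(\mathfrak A)$ be the number of unordered pairs of distinct classes that are complete to each other. An optimal colouring is \emph{lean} if it minimises $\gamma$ among all optimal colourings.
\end{definition}

Fix a lean colouring $\mathfrak A$, with singleton class $\{v\}$. Let $\mathfrak Y$ be the family of classes complete to $v$, and let $\mathfrak X$ be the family of all other classes of size two. As $\alpha(G)\le2$, a vertex outside a class of size two has a neighbour in that class. We can thus write each $A\in\mathfrak X$ as
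\[
 A=\{p_A,c_A\},\qquad\text{where } vp_A\notin E(G)\text{ and } vc_A\in E(G).
\]
The set $P=\{p_A:A\in\mathfrak X\}$ is a clique, since two non-adjacent vertices of $P$ would form an independent set with $v$.

\begin{definition}\label{def:families}
For $A\in\mathfrak X$, put
\begin{align*}
 \mathfrak B_A&=\{B\in\mathfrak X\setminus\{A\} : c_A\text{ is complete to }B\text{ and }p_Ac_B\notin E(G)\},\\
 \mathfrak D_A&=\{D\in\mathfrak Y : \text{neither }c_A\text{ nor }p_A\text{ is complete to }D\}.
\end{align*}
\end{definition}

Each $B\in\mathfrak B_A$ gives a path $p_Ap_Bc_A$, which we call a \emph{bridge} of $A$, following \cite{Dahlke}. The condition $p_Ac_B\notin E(G)$ ensures that $A$ is the only class to use the edge $p_Ap_B$.

\begin{lemma}\label{lem:oneway}
If $B\in\mathfrak B_A$, then $c_Ac_B\in E(G)$ and $A\notin\mathfrak B_B$.
\end{lemma}

\begin{proof}
The edge $c_Ac_B$ exists because $c_A$ is complete to $B$. Since $p_Ac_B\notin E(G)$, the vertex $c_B$ is not complete to $A$, and so $A\notin\mathfrak B_B$.
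\end{proof}

The next lemma is the only place where we use that $\mathfrak A$ is lean.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
For every $A\in\mathfrak X$ we have $|\mathfrak B_A|\ge|\mathfrak D_A|$.
\end{lemma}

\begin{proof}
Write $p=p_A$ and $c=c_A$. Replacing the classes $\{v\}$ and $\{p,c\}$ by $\{c\}$ and $\{p,v\}$ gives another optimal colouring $\mathfrak A'$. The two old classes are not complete to each other, as $vp\notin E(G)$. Neither are the two new ones, as $cp\notin E(G)$.

For $u\in\{v,p,c\}$, let $\mathfrak N(u)$ be the family of those classes in $\mathfrak A\setminus\{\{v\},A\}$ that are complete to $u$. Pairs of unchanged classes contribute equally to $\gamma(\mathfrak A)$ and $\gamma(\mathfrak A')$. The inequality $\gamma(\mathfrak A)\le\gamma(\mathfrak A')$ therefore reads
\[
 |\mathfrak N(v)|+|\mathfrak N(c)\cap\mathfrak N(p)|\le|\mathfrak N(c)|+|\mathfrak N(v)\cap\mathfrak N(p)|.
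\]
Since $\mathfrak N(v)=\mathfrak Y$, this is equivalent to
\[
 |\mathfrak Y\setminus\mathfrak N(p)|\le|\mathfrak N(c)\setminus\mathfrak N(p)|.
\]
Both sides count the classes in $(\mathfrak Y\cap\mathfrak N(c))\setminus\mathfrak N(p)$. After we remove these, the left side counts exactly $\mathfrak D_A$. The right side then counts the classes $B\in\mathfrak X\setminus\{A\}$ that are complete to $c$ but not to $p$. As $P$ is a clique, such a class $B$ fails to be complete to $p$ precisely when $pc_B\notin E(G)$. Hence the right side counts exactly $\mathfrak B_A$.
\end{proof}

\begin{remark}
Dahlke~\cite{Dahlke} applies the same exchange of $v$ and $c_A$ to a colouring that maximises $|\mathfrak X|$. Deng and Wu~\cite{DW} also maximise $|\mathfrak X|$, then keep $v$ fixed and rematch the classes of $\mathfrak X$ to reduce the number of conflicting bridges. In the setting~\eqref{eq:setting}, maximising $|\mathfrak X|$ means minimising the number of complete pairs that involve the singleton class. The new point here is to count all complete pairs.
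\end{remark}

\section{Short immersions and proof of the main theorem}\label{sec:main}

\begin{definition}
An immersion is \emph{short} if it is strong and each of its paths has length one or three.
\end{definition}

In the next two lemmas, $G$ satisfies~\eqref{eq:setting} and we keep the notation of Section~\ref{sec:exchange}. Put $Y=\bigcup\mathfrak Y$ and $m=|\mathfrak Y|$, so that $|Y|=2m$ and $k=1+|\mathfrak X|+m$. The first lemma is a variant of a count in \cite[Section~3]{DW}.

\begin{lemma}\label{lem:count}
Let $Y=W\cup Z$ be a partition with $|W|=|Z|=m$. For $A\in\mathfrak X$, put
\[
 W_A=W\setminus N(c_A)\qquad\text{and}\qquad Z_A=Z\cap N(c_A)\cap N(p_A).
\]
Then $|W_A|\le|Z_A|+|\mathfrak B_A|$.
\end{lemma}

\begin{proof}
Let $r=|Y\setminus N(c_A)|$ and $s=|Y\setminus N(p_A)|$. Each of $c_A$ and $p_A$ has at most one non-neighbour in each class of $\mathfrak Y$. Thus a class in $\mathfrak D_A$ contributes two to $r+s$, and any other class of $\mathfrak Y$ contributes at most one. It follows that $r+s\le m+|\mathfrak D_A|$.

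In $Z$, the vertex $c_A$ has exactly $r-|W_A|$ non-neighbours and $p_A$ has at most $s$. Therefore
\[
 |Z_A|\ge m-(r-|W_A|)-s\ge|W_A|-|\mathfrak D_A|,
\]
and Lemma~\ref{lem:exchange} gives the result.
\end{proof}

\begin{lemma}\label{lem:extend}
If $G[Y]$ contains a short immersion of $K_m$, then $G$ contains a short immersion of $K_k$.
\end{lemma}

\begin{proof}
Let $W$ be the corner set of the given immersion, and let $Z=Y\setminus W$. Put $C=\{c_A:A\in\mathfrak X\}$. Our corner set is
\[
 \mathcal K=\{v\}\cup C\cup W,
\]
which has size $k$. By Lemma~\ref{lem:count}, for each $A\in\mathfrak X$ there is an injection
\[
 h_A\colon W_A\to Z_A\cup\{p_B:B\in\mathfrak B_A\}.
\]

\medskip
\noindent\textit{The paths.} We join the corners as follows.
\begin{enumerate}
\item Two corners in $W$ are joined by their path in the given immersion.
\item Any other two adjacent corners are joined by the edge between them. This covers all pairs containing $v$, since $v$ is complete to $C\cup Y$.
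\item Two non-adjacent corners $c_A,c_B\in C$ are joined by $c_A\,p_B\,p_A\,c_B$.
\item Non-adjacent corners $w\in W$ and $c_A\in C$ are joined by $w\,p_A\,h_A(w)\,c_A$.
\end{enumerate}
The paths in (3) exist because $c_A$ has a neighbour in $B$, the vertex $c_B$ has a neighbour in $A$, and $P$ is a clique. In (4), the vertex $w$ has a neighbour in $A$, which must be $p_A$. The vertex $h_A(w)$ is adjacent to both $p_A$ and $c_A$, either by the definition of $Z_A$ or because it is the middle vertex of a bridge of $A$.

All these paths have length one or three. Their internal vertices lie in $P\cup Z$, which is disjoint from $\mathcal K$.

\medskip
\noindent\textit{Edge-disjointness.} The paths of type (1) are pairwise edge-disjoint and lie in $G[Y]$, and no other path has an edge in $G[Y]$. The paths of type (2) are distinct edges with both ends in $\mathcal K$, whereas every edge of a path of type (3) or (4) has an end outside $\mathcal K$. It remains to compare the paths of types (3) and (4). Each of their edges joins a class of $\mathfrak X$ either to $Y$ or to another class of $\mathfrak X$.

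Among these paths, an edge between $A\in\mathfrak X$ and $Y$ can lie only on a path of type (4) that ends at $c_A$. The edge is then $wp_A$, or it is $p_Az$ or $zc_A$ with $z=h_A(w)\in Z$. In each case it determines $w$, since $h_A$ is injective.

Now consider the edges between distinct classes $A,B\in\mathfrak X$. Only three paths of types (3) and (4) could use them:
\begin{itemize}
\item the path of type (3) from $c_A$ to $c_B$, which requires $c_Ac_B\notin E(G)$;
\item the path of type (4) to $c_A$ with $h_A(w)=p_B$, which requires $B\in\mathfrak B_A$;
\item the path of type (4) to $c_B$ with $h_B(w)=p_A$, which requires $A\in\mathfrak B_B$.
\end{itemize}
By Lemma~\ref{lem:oneway}, at most one of these three requirements holds. Hence no edge is used twice.
\end{proof}

As in \cite{Vergara,EM,DW}, the general case reduces to~\eqref{eq:setting} by a classical result on critical graphs.

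\begin{theorem}[Gallai \cite{Gallai}]\label{thm:gallai}
Let $G$ be a vertex-critical graph with $\chi(G)=k$ and at most $2k-2$ vertices. Then $V(G)$ can be partitioned into two non-empty sets that are complete to each other.
\end{theorem}

Suppose that $V(G)$ is partitioned into sets $V_1$ and $V_2$ that are complete to each other. Then $\chi(G)=\chi(G[V_1])+\chi(G[V_2])$. Moreover, totally odd strong immersions of $K_{t_1}$ in $G[V_1]$ and of $K_{t_2}$ in $G[V_2]$, together with the edges between their corner sets, form a totally odd strong immersion of $K_{t_1+t_2}$ in $G$. We call this the \emph{join} of the two immersions. All the paths it adds have length one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n=|V(G)|$ that $G$ has a short immersion of $K_k$, where $k=\chi(G)$. This is clear for $n\le1$. If $\chi(G-u)=k$ for some vertex $u$, we apply induction to $G-u$. So assume that $G$ is vertex-critical. Deleting a vertex then leaves a graph with a colouring into $k-1$ classes of size at most two, and hence $n\le2k-1$.

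If $n\le2k-2$, take the partition given by Theorem~\ref{thm:gallai}. We apply induction to both parts and take the join of the two immersions.

If $n=2k-1$, then $G$ satisfies~\eqref{eq:setting}. Choose a lean colouring and define $Y$ and $m$ as above. The graph $G[Y]$ has $2m<n$ vertices and independence number at most two, and it is coloured by $\mathfrak Y$, so $\chi(G[Y])=m$. By induction it contains a short immersion of $K_m$. Lemma~\ref{lem:extend} now gives a short immersion of $K_k$ in $G$.
\end{proof}

\begin{remark}
The immersion can be found in polynomial time. When $\alpha(G)\le2$, optimal colourings correspond to maximum matchings of the complement, so the reductions above are efficient. Lemma~\ref{lem:exchange} only requires that no single exchange of $v$ with some $c_A$ decreases $\gamma$. Starting from any optimal colouring, we reach such a colouring after at most $\binom k2$ exchanges.
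\end{remark}

\section{Larger independence number and claw-free graphs}

For odd $\ell$, let $t_\ell(G)$ be the largest order of a totally odd strong clique immersion in $G$ whose paths have length at most $\ell$. The next proof is Bustamante's argument \cite[Sections~2--4]{Bustamante}, started from Theorem~\ref{thm:main}. We include it for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
For $t\ge1$, put $f(1,t)=t$, and put $f(a,t)=(2a-2)t-a+2$ for $a\ge2$. Direct calculation shows that, for $a\ge3$, $t\ge2$ and $1\le s<a$,
\begin{equation}\label{eq:recursion}
 f(a,t)\ge f(a,t-1)+a\qquad\text{and}\qquad f(a,t)\ge f(s,t)+f(a-s,t)+t-1.
\end{equation}

\medskip
\noindent\textit{The bound on $n$.} We prove by induction on $a+t$, for all $a,t\ge1$, that an $n$-vertex graph $G$ with $\alpha(G)\le a$ and $t_{2a-1}(G)\le t$ has $n\le f(a,t)$. If $a=1$, then $G$ is complete, and if $t=1$, then $G$ has no edges; the claim holds in both cases. The case $a=2$ follows from Theorem~\ref{thm:main}.

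Let $a\ge3$ and $t\ge2$, and suppose that $n>f(a,t)$. Since $f(a-1,t)\le f(a,t)$, induction shows that $G$ has an independent set $I$ of size $a$. Every vertex outside $I$ has a neighbour in $I$. By \eqref{eq:recursion} and induction, $G-I$ contains a totally odd strong immersion of $K_t$ with paths of length at most $2a-1$. Let $W$ be its corner set.

Let $I=J\cup J'$ be a partition into non-empty sets. The vertices outside $J$ with no neighbour in $J$ induce a graph of independence number at most $|J'|$, so there are at most $f(|J'|,t)$ of them. The same holds with $J$ and $J'$ interchanged, and each vertex of $I$ is counted in one of these two sets. By \eqref{eq:recursion}, at least $t$ vertices outside $I$ therefore have neighbours in both $J$ and $J'$.

Fix $x\in I$, and consider paths from $x$ to $W$ that alternate between $I$ and $V(G)\setminus I$ and meet $W$ only in their last vertex. Suppose that $S\subseteq V(G)\setminus I$ meets all such paths. Let $J$ be the set of vertices of $I$ that can be reached from $x$ by an alternating path avoiding $S\cup W$. If $J=I$, then $W\subseteq S$. Otherwise $S$ contains every vertex with neighbours in both $J$ and $I\setminus J$. In either case $|S|\ge t$.

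By the max-flow min-cut theorem, with capacity one on the vertices outside $I$ and unlimited capacity elsewhere, there are $t$ such paths that are pairwise disjoint outside $I$. They end at distinct vertices of $W$, are edge-disjoint, and have odd length at most $2a-1$. All their edges meet $I$. Adding them to the immersion in $G-I$, with $x$ as a new corner, gives $t_{2a-1}(G)\ge t+1$, a contradiction.

\medskip
\noindent\textit{The bound on $\chi(G)$.} Fix $a\ge3$. We show that $2\chi(G)\le(2a-2)t_{2a-1}(G)-(a-3)$ by induction on $n$, and may assume that $G$ is vertex-critical. If $n\ge2\chi(G)-1$, this follows from the bound on $n$. Otherwise, apply induction to the two parts given by Theorem~\ref{thm:gallai}, take the join of the immersions, and add the two inequalities, using $a-3\ge0$.
\end{proof}

For claw-free graphs, we combine Theorem~\ref{thm:main} with the Kempe chain argument of Abu-Khzam and Langston~\cite{AKL}.

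\begin{proof}[Proof of Corollary~\ref{cor:claw}]
Let $t$ be the largest order of a totally odd strong clique immersion in $G$, and let $k=\chi(G)$. Passing to an induced subgraph, we may assume that $G$ is vertex-critical. Fix a vertex $v$ and colour $G-v$ with $k-1$ colours. Every colour occurs in $N(v)$, and none occurs there three times, since $G$ is claw-free. Let $m$ be the number of colours that occur twice in $N(v)$.

The graph $G[N(v)]$ has $k-1+m$ vertices and independence number at most two. Applying Theorem~\ref{thm:main} to it and adding $v$ as a corner gives
\[
 t\ge1+\frac{k-1+m}{2}.
\]

For each colour $i$ that occurs exactly once in $N(v)$, let $c_i$ be the neighbour of $v$ of that colour. Any two such vertices $c_i$ and $c_j$ are joined in $G-v$ by a path using only the colours $i$ and $j$. Otherwise we could interchange these colours on the two-coloured component containing $c_i$ and then give $v$ the colour $i$. Each of these paths has odd length and contains no vertex $c_l$ other than its ends, and paths for different pairs of colours share no edge. Together with the edges $vc_i$, they show that $t\ge k-m$.

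Adding this to twice the first inequality gives $3t\ge2k+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} F.~N. Abu-Khzam and M.~A. Langston, Graph coloring and the immersion order, in \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697, Springer, 2003, 394--403.

\bibitem{Botler} F. Botler, C.~G. Fernandes, C.~N. Lintzmayer, R.~A. Lopes, S. Mishra, B.~L. Netto and M. Sambinelli, Immersions of large cliques in graphs with independence number 2 and bounded maximum degree, arXiv:2506.09768, 2025.

\bibitem{Bustamante} S. Bustamante, Totally odd clique immersions in graphs with bounded independence number, arXiv:2611.28470, 2026.

\bibitem{CF} M. Chudnovsky and A.~O. Fradkin, An approximate version of Hadwiger's conjecture for claw-free graphs, \emph{J. Graph Theory} 63 (2010), 259--278.

\bibitem{Churchley} R. Churchley, \emph{Odd disjoint trails and totally odd graph immersions}, PhD thesis, Simon Fraser University, 2017.

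\bibitem{Dahlke} J.~C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$, arXiv:2605.28159, 2026.

\bibitem{DW} Z. Deng and C. Wu, Strong complete immersions in graphs with independence number two, arXiv:2611.00956, 2026.

\bibitem{DKMO} M. DeVos, K. Kawarabayashi, B. Mohar and H. Okamura, Immersing small complete graphs, \emph{Ars Math. Contemp.} 3 (2010), 139--146.

\bibitem{EM} H. Echeverr\'ia and J. McDonald, Coloring graphs with independence number two and no odd clique immersions, arXiv:2605.04022, 2026.

\bibitem{Gallai} T. Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 373--395.

\bibitem{GLW} G. Gauthier, T.-N. Le and P. Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} 81 (2019), 98--118.

\bibitem{JQTC} A. Jim\'enez, D.~A. Quiroz and C. Thraves Caro, Totally odd immersions in line graphs, \emph{Discrete Math.} 347 (2024).

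\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of the odd Hadwiger conjecture, preprint, 2025.

\bibitem{LM} F. Lescure and H. Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989), 325--331.

\bibitem{OpenAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Thomassen} C. Thomassen, Totally odd $K_4$-subdivisions in 4-chromatic graphs, \emph{Combinatorica} 21 (2001), 417--443.

\bibitem{Vergara} S. Vergara, Complete graph immersions in dense graphs, \emph{Discrete Math.} 340 (2017), 1019--1027.

\bibitem{Zang} W. Zang, Proof of Toft's conjecture: every graph containing no fully odd $K_4$ is 3-colorable, \emph{J. Comb. Optim.} 2 (1998), 117--188.

\end{thebibliography}

\end{document}
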